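\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Shortest vectors and positive braid knots]{Shortest vectors and the topological 4-genus of positive braid knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Liechti's theorem that, among positive braid knots, maximality of the topological 4-genus is equivalent to maximality of the signature.
The case analysis of braid words is replaced by the choice of one shortest vector in the homology of the fibre surface.
\end{abstract}
\maketitle

\section{Introduction}

By results of Kronheimer and Mrowka~\cite{KM} and Rudolph~\cite{Ru2}, a positive braid knot bounds no smooth oriented surface in the 4-ball of genus less than its Seifert genus~$g$.
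Locally flat surfaces can do better, as Rudolph noticed~\cite{Ru1}.
Baader, Feller, Lewark and Liechti showed that they do so for every torus knot whose signature $\sigma$ is not maximal~\cite{BFLL}.
Let $g_4(K)$ be the \emph{topological 4-genus} of a knot $K$, the least genus of an oriented locally flat surface in the 4-ball bounded by $K$.
Every knot satisfies
\begin{equation}
\label{bound}
\vert\sigma(K)\vert \le 2g_4(K) \le 2g(K),
\end{equation}
where the first inequality is due to Kauffman and Taylor~\cite{KT}; see~\cite{Po} for the locally flat setting.
Our purpose is to give a simple proof of the following result.

\begin{thm}[Liechti~\cite{Li1}]
\label{main}
Let $K$ be a positive braid knot. Then $g_4(K)=g(K)$ if and only if $\vert\sigma(K)\vert=2g(K)$.
\end{thm}

As in~\cite{Li1}, Baader's list of the prime positive braid links with definite Seifert form~\cite{Ba} turns this into a classification.

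\begin{cor}[\cite{Li1}]
A prime positive braid knot satisfies $g_4=g$ if and only if it is $T(3,4)$, $T(3,5)$ or a torus knot on two strands.
\end{cor}

Liechti's proof exhibits four surfaces whose boundaries satisfy $g_4<g$, and then locates one of them in the fibre surface of $K$.
This takes separate arguments for trees, for 3-braids and for braids of higher index, the last two with several cases each.
The method is developed further in~\cite{Li2}, and the theorem is one of the inputs to the analogous result for 3-braid knots~\cite{BLMT}.
We do not know of another proof of it.

We keep the topological ingredient of~\cite{Li1}, a criterion from~\cite{BFLL} which asks for two homology classes $v$ and $w$ with prescribed linking numbers.
What changes is how they are found.
We take for $v$ a non-zero class of non-positive self-linking with the smallest possible $\ell^1$-norm, and we obtain $w$ from the fact that the determinant of a knot is odd.
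Any positive braid word for $K$ will do, and $K$ need not be prime.
No braid relation, list of minors or classification of definite forms is used.

Two ideas in the argument have precedents.
Its first step is the standard descent behind Ovsienko's theorem on critical unit forms, see~\cite[Section~1.0]{Ri}.
Moreover, the classes found in~\cite{BFLL,Li1} for the surface called $\widetilde X$ are a model for ours: they are the null vector of an affine Dynkin diagram and a vertex next to that diagram.

\section{Positive braids and Seifert forms}

Let $K$ be a \emph{positive braid knot}, that is, the closure of a word in positive powers of the braid generators $\sigma_1,\sigma_2,\dots$.
Its canonical Seifert surface $\Sigma$ has one disc for each strand and one band for each letter.
A \emph{brick in column $k$} is an interval $[a,b]$, where $a<b$ are the positions in the word of two consecutive occurrences of $\sigma_k$.
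It determines a curve on $\Sigma$ running through these two bands.
Two distinct bricks \emph{link} if they are in the same column and share an endpoint, or if they are in adjacent columns and each contains exactly one endpoint of the other.
The curves of two bricks have intersection number $\pm1$ if the bricks link, and $0$ otherwise.

By Stallings' construction~\cite{St}, $\Sigma$ arises from a disc by successively plumbing positive Hopf bands whose cores are the curves of the bricks; see also~\cite[Sections~2 and~5]{BLL}.
In particular, these curves form a basis of $H_1(\Sigma;\mathbf{Z})$, and $\Sigma$ is a fibre surface, so its genus is $g(K)$.
We write $\theta$ for the Seifert form, with the sign for which the core of a positive Hopf band has self-linking $+1$.
The next lemma, which is standard, contains all we need to know about braids.

\begin{lem}
\label{bricks}
The bricks can be ordered so that the matrix $A$ of $\theta$ is upper triangular, with $A_{ii}=1$ and, for $i<j$, with $A_{ij}=\pm1$ if the bricks $i$ and $j$ link and $A_{ij}=0$ otherwise.
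Furthermore, no four bricks link pairwise.
\end{lem}

\begin{proof}
When a Hopf band with core $\alpha$ is plumbed to a surface, one of the two push-offs of $\alpha$ is separated from the old surface by the plumbing sphere.
Hence $\theta(\alpha,\cdot)$ or $\theta(\cdot,\alpha)$ vanishes on the earlier cores.
Listing $\alpha$ last or first, respectively, keeps the matrix upper triangular.
For $i<j$, the entry $A_{ij}=A_{ij}-A_{ji}$ is then an intersection number, up to sign.

Pairwise linking bricks occupy at most two columns, with at most two bricks in each.
So four of them would have the form $[a,b]$, $[b,c]$ and $[a',b']$, $[b',c']$, in adjacent columns.
The brick $[a',b']$ has an endpoint in each of $[a,b]$ and $[b,c]$, which gives $b<b'$.
The same holds for $[b',c']$, which gives $b'<b$, a contradiction.
\end{proof}

The following criterion is the rank two case of~\cite[Proposition~3]{BFLL}.
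We recall how it follows from Freedman's theorem that a knot with Alexander polynomial $1$ bounds a locally flat disc in the 4-ball~\cite{Fr}, \cite[Theorem~11.7B]{FQ}.

\begin{lem}[\cite{BFLL}]
\label{criterion}
Suppose that $v,w\in H_1(\Sigma;\mathbf{Z})$ satisfy
\begin{equation}
\label{pair}
\theta(v,v)=0,\qquad \theta(w,v)=0,\qquad \theta(v,w)=1.
\end{equation}
Then $g_4(K)<g(K)$.
\end{lem}

\begin{proof}
The classes $v$ and $w$ have intersection number $\pm1$, so up to sign they are part of a symplectic basis.
Every symplectic automorphism of $H_1(\Sigma;\mathbf{Z})$ is induced by a diffeomorphism of $\Sigma$~\cite[Chapter~6]{FM}, so $v$ and $w$ are represented by simple closed curves that cross exactly once.
A regular neighbourhood of their union is a one-holed torus $T$ with Seifert matrix
$M=\left(\begin{smallmatrix}0&1\\0&\ast\end{smallmatrix}\right)$.
Since $\det(M-tM^\top)=t$, the knot $\partial T$ has Alexander polynomial $1$.
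Push $\Sigma\setminus\mathrm{int}\,T$ into a collar of $\mathbf{S}^3$ to obtain a cobordism of genus $g(K)-1$ from $K$ to $\partial T$, and cap it off with Freedman's disc.
\end{proof}

\section{Proof of Theorem 1}

It remains to solve~\eqref{pair}, which is a problem about integer matrices.
Given an upper triangular matrix $A$, call two indices $i<j$ \emph{adjacent} if $A_{ij}\ne0$.

\begin{prop}
\label{short}
Let $A$ be an upper triangular $n\times n$ matrix with ones on the diagonal and all entries in $\{-1,0,1\}$, such that no four indices are pairwise adjacent.
If $A+A^\top$ has odd determinant and is not positive definite, then there are $v,w\in\mathbf{Z}^n$ satisfying~\eqref{pair} for the form $\theta(x,y)=x^\top Ay$.
\end{prop}

\begin{proof}
Put $q(x)=\theta(x,x)$ and $\langle x,y\rangle=\theta(x,y)+\theta(y,x)$, so that
$$q(x\pm y)=q(x)+q(y)\pm\langle x,y\rangle.$$
The standard basis vectors satisfy $q(e_i)=1$, and $\vert\langle e_i,e_j\rangle\vert\le1$ for $i\ne j$.

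Since $A+A^\top$ is invertible and not positive definite, $q$ is negative on an open cone, and hence on some integer vector.
Among the non-zero $v\in\mathbf{Z}^n$ with $q(v)\le0$, choose one that minimises $\Vert v\Vert=\sum_i\vert v_i\vert$, and set $N=\Vert v\Vert$.
By minimality, $v$ is primitive.
Replacing a basis vector by its negative affects neither the hypotheses nor the norm, so we may assume that all $v_i\ge0$.
Let $I=\{i : v_i>0\}$.
We have $N\ge3$, because $q(e_i)=1$ and $q(e_i+e_j)\ge1$ for all $i$ and $j$.

\smallskip
\textit{Step 1: $q(v)=0$, and $\langle v,e_i\rangle=0$ for all $i\in I$}.
For $i\in I$, the vector $v-e_i$ is non-zero and shorter than $v$.
Thus $1\le q(v-e_i)=q(v)+1-\langle v,e_i\rangle$, that is,
$$\langle v,e_i\rangle\le q(v).$$
Multiplying by $v_i$ and summing over $I$ gives $2q(v)\le Nq(v)$.
Since $N\ge3$ and $q(v)\le0$, this forces $q(v)=0$, and each of the summed inequalities is an equality.

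The same reasoning applies to every minimiser.
Hence $q(x)\ge0$ for all integer vectors $x$ with $\Vert x\Vert=N$.

\smallskip
\textit{Step 2: $\langle v,e_j\rangle=1$ for some $j$, after a change of sign}.
Modulo $2$, the vector $v$ is non-zero and $A+A^\top$ is invertible.
So $m=\langle v,e_j\rangle$ is odd for some $j$, and $j\notin I$ by Step~1.
Changing the sign of $e_j$ if necessary, we have $m>0$.
For every $i\in I$, the vector $v-e_i-e_j$ has norm $N$, so Step~1 gives
$$0\le q(v-e_i-e_j)=2+\langle e_i,e_j\rangle-m.$$
Therefore either $m=1$, or else $m=3$ and $\langle e_i,e_j\rangle=1$ for all $i\in I$.
In the second case, $N=\sum_{i\in I}v_i\langle e_i,e_j\rangle=m=3$.
Then $v=e_a+e_b+e_c$ with $a,b,c\in I$, and
$$0=q(v)=3+\langle e_a,e_b\rangle+\langle e_a,e_c\rangle+\langle e_b,e_c\rangle.$$
All three pairings must equal $-1$.
So $a,b,c,j$ are distinct and pairwise adjacent, contrary to the hypothesis.
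Thus $m=1$.

\smallskip
\textit{Step 3: the vector $w$}.
The submatrix of $A$ with rows and columns in $I$ is triangular with determinant $1$, so it maps the primitive vector $v\in\mathbf{Z}^I$ to a primitive vector.
Hence some integer vector $u$ supported on $I$ has $\theta(u,v)=1$.
Set
$$w=e_j-\theta(e_j,v)\,u.$$
Then $\theta(w,v)=0$.
As $\langle v,u\rangle=0$ by Step~1, we also get
$\theta(v,w)=\langle v,w\rangle=\langle v,e_j\rangle=1$.
Together with $\theta(v,v)=q(v)=0$, this is~\eqref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\vert\sigma(K)\vert=2g(K)$, then $g_4(K)=g(K)$ by~\eqref{bound}.
Suppose that $\vert\sigma(K)\vert<2g(K)$, and let $A$ be the Seifert matrix of Lemma~\ref{bricks}.
It has size $2g(K)$, so $A+A^\top$ is not positive definite.
Since $K$ is a knot, $\det(A-A^\top)=1$, and so $\det(A+A^\top)$ is odd.
Proposition~\ref{short} provides classes satisfying~\eqref{pair}, and Lemma~\ref{criterion} yields $g_4(K)<g(K)$.
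\end{proof}

\section{Other plumbings}

The argument above does not identify the four forbidden minors of~\cite{Li1}.
On the other hand, it uses so little about braids that it applies unchanged to other plumbings of positive Hopf bands.

\begin{cor}
Let a knot $K$ bound a surface obtained from a disc by successively plumbing positive Hopf bands.
Suppose that any two cores have intersection number $0$ or $\pm1$, and that no four cores have pairwise non-zero intersection numbers.
Then $g_4(K)=g(K)$ if and only if $\vert\sigma(K)\vert=2g(K)$.
\end{cor}

\begin{proof}
The surface is a fibre surface~\cite{St}, and the first paragraph of the proof of Lemma~\ref{bricks} gives a triangular Seifert matrix of the required form.
The proof of Theorem~\ref{main} now applies.
\end{proof}

This includes the plumbings along trees, which are treated separately in~\cite[Section~2]{Li1}.
Finally, the configuration ruled out in Step~2 is a true exception to Proposition~\ref{short}.

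\begin{example}
Let $A$ be the upper triangular $4\times4$ matrix with $1$ on the diagonal and $-1$ everywhere above it. Then
$$\langle x,y\rangle=3\sum_i x_iy_i-\Big(\sum_i x_i\Big)\Big(\sum_i y_i\Big)$$
is indefinite, with determinant $-27$.
If $q(v)=0$, then $3$ divides $\sum_i v_i$, and hence it divides $\langle v,w\rangle$ for every $w\in\mathbf{Z}^4$.
So~\eqref{pair} has no solution.
\end{example}

\end{document}
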